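\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newenvironment{bDlist}{\begin{list}{$\blacktriangleright$}%
  {\setlength{\leftmargin}{1.5em}\setlength{\itemsep}{0pt}}}{\end{list}}

\title{A short proof of the Lindstr\"om theorem\\
for extensions of three-variable logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Van Benthem, ten Cate and V\"a\"an\"anen showed that, over binary
  vocabularies, an extension of three-variable logic is contained in
  first-order logic exactly when it has Compactness and the
  L\"owenheim-Skolem property. Their proof fits Lindstr\"om's coding of
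  an ordered system of partial isomorphisms into three variables.

  We give a simpler proof, in which each element of a model stands for a
  whole play of the Ehrenfeucht-Fra\"\i ss\'e game. Three short axiom
  schemes describe the plays, and the theorem follows by applying each
  hypothesis once. No ordering, no finite occurrence lemma and no
  projective definition of finiteness are needed. The same axioms yield
  the Lindstr\"om theorems for relation algebra and for the $k$-variable
  fragments with $k\geq 3$.
\end{abstract}

\section{Introduction}

Lindstr\"om's theorem \cite{Lin69} says that first-order logic ($FO$) has
no proper extension with both Compactness and the L\"owenheim-Skolem
property. Its proof lets the extension talk about back-and-forth
comparisons between two models, and it is natural to ask how much of $FO$
this takes. Van Benthem, ten Cate and V\"a\"an\"anen found that the
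three-variable fragment $FO^3$ is enough:

\begin{trivlist}\item
  \textbf{The three-variable Lindstr\"om theorem
    \cite[Theorem~2.3]{BCV09}}
  \emph{Over unary and binary relation symbols, the abstract logics
  between $FO^3$ and $FO$ are precisely the extensions of $FO^3$ that have
  Compactness and the L\"owenheim-Skolem property.}
\end{trivlist}

This is the central result of \cite{BCV09} on first-order logic, and its
proof also underlies the characterizations of relation algebra and of the
finite variable fragments given there. That proof, the only one we know
of, has three stages. Compactness first shows that each sentence depends
on finitely many symbols. Next, a non-first-order sentence is turned into
a projective definition of finiteness, by imposing nine conditions on a
structure with five sorts: the two models, pairs, sets of pairs, and
linearly ordered indices. A second use of Compactness then gives a
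contradiction.

Our proof changes the object that is coded. We regard every element $t$
as a \emph{complete play} of the Ehrenfeucht-Fra\"\i ss\'e game, whose
moves in round $i$ are the values $f_i(t)$ and $g_i(t)$ of two unary
functions. It then suffices to say that Duplicator wins every play, and
that Spoiler can deviate from any play in any round. Round numbers are now
part of the vocabulary, so no ordering has to be described. Moreover,
finitely many axioms mention only finitely many rounds \emph{and} finitely
many symbols. One use of Compactness therefore bounds both the quantifier
depth and the vocabulary of the first-order sentence we are looking for.

Several ingredients are old. Describing a back-and-forth comparison
inside the logic is Lindstr\"om's idea. Spreading the description over an
infinite theory is a known device in the classical setting, where symbols
of growing arity are available (cf.~\cite{Flum85}), and a theory that
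counts unary types is used in this way for monadic vocabularies in
\cite[Theorem~2.6]{BCV09}. Sequences of moves serve as elements in the
game comonads of Abramsky and Shah \cite{AS21}, and reaching the
components of a tuple through binary relations is familiar from Tarski and
Givant \cite{TG87}. Our contribution is the three-variable theory of
plays below, and the resulting proof. For later Lindstr\"om theorems,
based on other hypotheses such as the Tarski union property or the \L o\'s
property, see \cite{OP08,HO26} and the survey \cite{Otto26}.

Section~\ref{sec:main} contains the entire proof, including the two
textbook facts it uses. The rest of the paper gives applications and a
comparison with the original argument. We do not revisit the modal and
guarded results of \cite{BCV09}, or the variant of the theorem based on
recursive enumerability.

\section{From partial isomorphisms to plays}

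\subsection{The Lindstr\"om theorem for extensions of three-variable
  logic}\label{sec:main}

We use the framework of \cite{BCV09}. The signature $\tau$ has a countable
infinity of unary and of binary relation symbols. Models are non-empty,
and ``countable'' includes ``finite''. An \emph{abstract logic} $\cL$ is a
set of sentences with an isomorphism-invariant truth relation, closed
under the following operations:
\begin{bDlist}
\item \emph{Negation and conjunction.}
\item \emph{Renaming.} Let $\rho:\tau\to\tau$ preserve arities, and let
  $\rho(M)$ be the model on the domain of $M$ that interprets each $R$ as
  $\rho(R)^M$. For $\phi\in\cL$, some $\cL$-sentence holds in exactly
  those $M$ with $\rho(M)\models\phi$.
\item \emph{Relativisation.} Let $P$ be unary, and let $M^P$ be the
  submodel of $M$ induced by $P$. For $\phi\in\cL$, some $\cL$-sentence
  holds in $M$ iff $M^P\models\phi$, whenever $P^M\neq\emptyset$.
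\end{bDlist}
A logic is \emph{contained in} another, which then \emph{extends} it, if
each of its sentences has an equivalent in the other.
\emph{Compactness} says that every finitely satisfiable set of sentences
is satisfiable. The \emph{L\"owenheim-Skolem property} says that every
satisfiable set of sentences is satisfiable in a countable model.

For $\sigma\subseteq\tau$, the \emph{$\sigma$-atoms} $\alpha(y,z)$ are the
formulas $y=z$, $Py$ and $Ryz$ with $P,R\in\sigma$. A set
$p\subseteq M\times N$ is a \emph{partial $\sigma$-isomorphism} if
\[ M\models\alpha(a,a')\iff N\models\alpha(b,b') \]
for all $(a,b),(a',b')\in p$ and all $\sigma$-atoms $\alpha$. A
\emph{potential isomorphism} is a non-empty family of finite partial
$\tau$-isomorphisms, each of which can be extended within the family to
cover any given element of $M$ or of $N$.

In each round of the Ehrenfeucht-Fra\"\i ss\'e game on $M$ and $N$,
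Spoiler picks an element of one model and Duplicator answers in the
other. After $n$ rounds they have produced a \emph{play}
$(a_i,b_i)_{i<n}$, with $a_i\in M$ and $b_i\in N$. We write
$M\equiv^\sigma_n N$ if Duplicator has a strategy ensuring that these
pairs form a partial $\sigma$-isomorphism.

\begin{fact}[Cantor, Fra\"\i ss\'e, Ehrenfeucht; see \cite{EFT}]
  \label{fact:standard}\leavevmode
  \begin{enumerate}[\upshape(1)]
  \item Countable potentially isomorphic models are isomorphic.
  \item If $\sigma$ is finite, every class $\cC$ of models closed under
    $\equiv^\sigma_n$ is defined by an $FO$-sentence.
  \end{enumerate}
\end{fact}

\begin{proof}
  (1) Choose an increasing chain in the family that covers the elements of
  the two models one after another, and take its union.

  (2) For a tuple $\vec a$ in $M$ of length $m\leq n$, define
  $\chi_{M,\vec a}(x_0,\dots,x_{m-1})$ by downward induction on $m$. For
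  $m=n$, it is the conjunction of the formulas $\alpha(x_i,x_j)$ and
  $\neg\alpha(x_i,x_j)$ true of $\vec a$, with $\alpha$ a $\sigma$-atom.
  For $m<n$, it is
  $\bigwedge_{a\in M}\exists x_m\,\chi_{M,\vec aa}\land
   \forall x_m\bigvee_{a\in M}\chi_{M,\vec aa}$.
  Inductively, only finitely many inequivalent formulas arise as $M$ and
  $\vec a$ vary, so all are first-order, and
  $M\models\chi_{M,\vec a}(\vec a)$. If $N\models\chi_{M,\emptyset}$,
  Duplicator can keep $N\models\chi_{M,\vec a}(\vec b)$ true throughout
  the game, so $M\equiv^\sigma_nN$. Hence
  $\bigvee_{M\in\cC}\chi_{M,\emptyset}$ defines $\cC$.
\end{proof}

We now introduce the theory of plays. To make room for it, fix an
injective renaming $\rho$ whose range omits two unary symbols $A,B$ and
binary symbols $F_i,G_i$ ($i\in\mathbb N$). A model $K$ in which $A$ and
$B$ are non-empty has two \emph{sides},
\[ K_A=\rho(K^A) \qquad\text{and}\qquad K_B=\rho(K^B). \]
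Read $F_ixy$ as ``in round $i$ of the play $x$, the element chosen in $A$
is $y$'', and $G_ixy$ likewise for $B$. Then ``the plays $x$ and $z$ agree
before round $i$'' is expressed by
\[ E_i(x,z)\ :=\ \bigwedge_{j<i}\big(\exists y(F_jxy\land F_jzy)\land
   \exists y(G_jxy\land G_jzy)\big). \]
Let $\Sigma$ consist of the following sentences, for all $i,j\in\mathbb N$
and all $\tau$-atoms $\alpha$, where $\alpha^\rho$ is $\alpha$ renamed by
$\rho$:
\begin{align}
  &\forall x\exists y\,\big(Ay\land\forall z(F_ixz\leftrightarrow z=y)\big)
   \tag{Fun}\\
  &\forall x\forall y\,\big(Ay\to\exists z(E_i(x,z)\land F_izy)\big)
   \tag{Move}\\
  &\forall x\,\big(\exists yz(F_ixy\land F_jxz\land\alpha^\rho(y,z))
    \leftrightarrow
    \exists yz(G_ixy\land G_jxz\land\alpha^\rho(y,z))\big)
   \tag{Win}
\end{align}
Here (Fun) and (Move) are also included with $B,G_i$ in place of $A,F_i$.
Only the variables $x,y,z$ occur, so $\Sigma\subseteq FO^3$. The axioms
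(Fun) make $F_i$ and $G_i$ the graphs of total functions $f_i$ into $A$
and $g_i$ into $B$.

\begin{lem}[Play lemma]\label{lem:plays}\leavevmode
  \begin{enumerate}[\upshape(1)]
  \item If $K\models\Sigma$, then $K_A$ and $K_B$ are potentially
    isomorphic.
  \item For each finite $\Sigma_0\subseteq\Sigma$ there are $n$ and a
    finite $\sigma\subseteq\tau$ such that, whenever $M\equiv^\sigma_nN$,
    some $K\models\Sigma_0$ has $K_A\cong M$ and $K_B\cong N$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) By (Fun), both sides are non-empty. For $t\in K$ and
  $i\in\mathbb N$, let
  \[ p_{t,i}=\{(f_j(t),g_j(t))\mid j<i\}. \]
  By (Win), this is a partial $\tau$-isomorphism between $K_A$ and $K_B$.
  Given $a\in K_A$, (Move) provides $s\in K$ with $p_{s,i}=p_{t,i}$ and
  $f_i(s)=a$. Then $p_{s,i+1}$ extends $p_{t,i}$ and covers $a$. Elements
  of $K_B$ are covered symmetrically.

  (2) Let $n\geq1$ exceed the index of every $F_i$ and $G_i$ in
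  $\Sigma_0$, and let $\sigma$ consist of the symbols $R$ such that
  $\rho(R)$ occurs in $\Sigma_0$. Suppose $M\equiv^\sigma_nN$. Fix a
  strategy witnessing this, and let $W$ be the non-empty set of $n$-round
  plays that can arise when Duplicator follows it.

  The domain of $K$ is the disjoint union of $M$, $N$ and $W$. Interpret
  $A$ and $B$ as the domains of $M$ and $N$, and $\rho(R)$ as
  $R^M\cup R^N$ for each $R\in\tau$. The sides of $K$ are then $M$ and
  $N$. Let each member of $W$ stand for itself, and each other element for
  some fixed member of $W$. For $i<n$, let $(f_i(t),g_i(t))$ be the pair
  chosen in round $i$ of the play that $t$ stands for. All remaining
  symbols are empty.

  The instances of (Fun) in $\Sigma_0$ hold by construction. Those of
  (Win) hold because each play in $W$ is a partial $\sigma$-isomorphism.
  Those of (Move) hold because Spoiler can repeat his first $i$ moves from
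  a given play, receiving the same answers, then pick any element he
  likes, and finish the game arbitrarily.
\end{proof}

\begin{thm}[{\cite[Theorem~2.3]{BCV09}}]\label{thm:main}
  Let $\cL$ be an abstract logic extending $FO^3$. Then $\cL$ has
  Compactness and the L\"owenheim-Skolem property iff it is contained in
  $FO$.
\end{thm}

\begin{proof}
  A logic contained in $FO$ inherits both properties, as $\tau$ is
  countable. Conversely, assume that $\cL$ has them, and let $\phi\in\cL$.
  Renaming and then relativising $\phi$ gives $\phi_A,\phi_B\in\cL$ that
  hold in $K$ iff $K_A\models\phi$, respectively $K_B\models\phi$. Since
  $\cL$ extends $FO^3$, we may regard
  \[ \Sigma\cup\{\phi_A,\neg\phi_B\} \]
  as a set of $\cL$-sentences. It has no countable model, because the
  sides of a countable model of $\Sigma$ are isomorphic
  (Lemma~\ref{lem:plays}(1) and Fact~\ref{fact:standard}(1)). By the
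  L\"owenheim-Skolem property, it has no model at all. By Compactness,
  $\Sigma_0\cup\{\phi_A,\neg\phi_B\}$ has no model for some finite
  $\Sigma_0\subseteq\Sigma$. For the $n$ and $\sigma$ given by
  Lemma~\ref{lem:plays}(2), it follows that $M\models\phi$ and
  $M\equiv^\sigma_nN$ imply $N\models\phi$. By
  Fact~\ref{fact:standard}(2), $\phi$ is equivalent to an $FO$-sentence.
\end{proof}

The companion result for potential isomorphisms needs no further work.

\begin{thm}[{\cite[Theorem~2.4]{BCV09}}]\label{thm:karp}
  Let $\cL$ be an abstract logic extending $FO^3$. Then $\cL$ has
  Compactness and is invariant for potential isomorphisms iff it is
  contained in $FO$.
\end{thm}

\begin{proof}
  First-order logic has both properties. Conversely, invariance and
  Lemma~\ref{lem:plays}(1) show directly that
  $\Sigma\cup\{\phi_A,\neg\phi_B\}$ has no model. Continue as above.
\end{proof}

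If symbols of arity up to $k\geq2$ are admitted, (Win) needs one variable
for the play and one for each argument of the atom. With this change the
same proofs apply to extensions of $FO^{k+1}$, which is the bound stated
in \cite{BCV09}.

\subsection{First application: extended relation algebras}

The terms of relation algebra are built from variables for binary
relations, the identity $\delta$ and the total relation $\top$, by
intersection $\cap$, difference $-$, composition $\bullet$ and converse
${}^\smile$. An \emph{extended relation algebra} adds further finitary
operations on binary relations. These must respect isomorphisms and be
\emph{domain independent}: if the arguments are relations on a non-empty
subset $Y$ of the domain $X$, the value is the same over $Y$ as over $X$.
Call a set of terms satisfiable if some interpretation makes its
intersection non-empty. Compactness and the L\"owenheim-Skolem property
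are then defined as before.

The proof of the next theorem in \cite{BCV09} relies on the translation of
$FO^3$ into relation algebra \cite{TG87}. Our axioms are simple enough to
be translated by hand.

\begin{thm}[{\cite[Theorem~2.8]{BCV09}}]
  If an extended relation algebra has Compactness and the
  L\"owenheim-Skolem property, then all its operations are first-order
  definable.
\end{thm}

\begin{proof}
  The term $\top\bullet\beta\bullet\top$ is total if $\beta\neq\emptyset$
  and empty otherwise. Using such terms and their complements, both
  properties carry over to sets of statements of the forms
  $\beta\neq\emptyset$ and $\beta=\emptyset$, and so to inclusions and
  equations. Represent each binary symbol of $\tau$ by a variable, and
  each unary symbol $P$ by $V_P\cap\delta$ for a variable $V_P$ of its
  own. The axioms of $\Sigma$ become
  \[\begin{array}{ll}
    \text{(Fun)}  & F_i\bullet\top=\top \quad\text{and}\quad
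                    F_i^\smile\bullet F_i\subseteq A,\\[2pt]
    \text{(Move)} & \top\bullet A\subseteq E_i\bullet F_i,\\[2pt]
    \text{(Win)}  & \delta\cap(F_i\bullet\beta\bullet F_j^\smile)=
                    \delta\cap(G_i\bullet\beta\bullet G_j^\smile),
  \end{array}\]
  together with the versions of the first two for $B,G_i$. Here $E_i$ is
  $\top\cap\bigcap_{j<i}\big((F_j\bullet F_j^\smile)\cap
  (G_j\bullet G_j^\smile)\big)$, and $\beta$ is $\delta$,
  $\rho(P)\bullet\top$ or $\rho(R)$.

  The basic operations are clearly definable. Given an added operation
  $O$, let $\phi$ be the statement
  $P\bullet O(R_1,\dots,R_k)\bullet Q\neq\emptyset$, with $P,Q$ distinct
  unary symbols. By domain independence, $K_A\models\phi$ is expressed in
  $K$ by
  \[ \rho(P)\bullet O\big(A\bullet\rho(R_1)\bullet A,\ \dots,\
     A\bullet\rho(R_k)\bullet A\big)\bullet\rho(Q)\neq\emptyset, \]
  and similarly for $B$. Thus all sentences used in the proof of
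  Theorem~\ref{thm:main} are available, and that proof yields a
  first-order equivalent of $\phi$. In it, replace each atom $Pw$ by $w=u$
  and each atom $Qw$ by $w=v$, for fresh variables $u,v$, and replace
  atoms with relation symbols outside $\{P,Q,R_1,\dots,R_k\}$ by $\bot$.
  The resulting formula in $u,v$ defines $O(R_1,\dots,R_k)$.
\end{proof}

\subsection{Second application: the $k$-variable fragments}

A \emph{$k$-pebble potential isomorphism} is a non-empty family of partial
$\tau$-isomorphisms of size at most $k$, closed under restrictions, in
which each member of size less than $k$ can be extended to cover any given
element of either model. We use the classical preservation theorem for
this notion: a first-order sentence is invariant for $k$-pebble potential
isomorphisms iff it is equivalent to an $FO^k$-sentence (see
\cite{ABN98}). The deduction is the one given in \cite{BCV09}.

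\begin{thm}[{\cite[Theorem~2.11]{BCV09}}]
  Let $\cL$ be an abstract logic extending $FO^k$, where $k\geq3$. Then
  $\cL$ has Compactness and is invariant for $k$-pebble potential
  isomorphisms iff it is contained in $FO^k$.
\end{thm}

\begin{proof}
  The logic $FO^k$ has both properties. Conversely, suppose $\cL$ has
  them. Restricting the members of a potential isomorphism to all sets of
  size at most $k$ gives a $k$-pebble potential isomorphism. Hence $\cL$
  is invariant for potential isomorphisms. Theorem~\ref{thm:karp} places
  it inside $FO$, and the preservation theorem places it inside $FO^k$.
\end{proof}

\section{Discussion}

\subsection{Comparing the two codings}

In \cite{BCV09}, the coding must say what a pair is, which sets of pairs
are partial bijections, when one extends another, and how they are indexed
along a linear order. None of this has a counterpart in $\Sigma$. The
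partial isomorphisms are the initial segments of plays, and these are
formed outside the model, in the proof of Lemma~\ref{lem:plays}(1). That
lemma is an elementary statement about one fixed first-order theory. The
abstract logic enters only in the proof of Theorem~\ref{thm:main}, where
its two properties are applied to a single countable set of sentences.

The coding also shows what the three variables are for. To check that
Duplicator has won, one looks at a play and two elements. To let Spoiler
move, one looks at two plays and an element.

\subsection{The L\"owenheim-Skolem property for single sentences}

We have used the L\"owenheim-Skolem property for sets of sentences, which
is how \cite{BCV09} defines it. The argument given there happens to apply
it to one sentence only. This refinement is not part of
Theorem~\ref{thm:main}, but it can be recovered from
Theorem~\ref{thm:karp} by restoring the standard finite occurrence
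argument \cite[Lemma~2.1]{BCV09}.

\begin{prop}
  Let $\cL$ be a compact abstract logic extending $FO^3$ in which each
  satisfiable sentence has a countable model. Then $\cL$ is contained in
  $FO$.
\end{prop}

\begin{proof}
  It suffices to show that each $\phi\in\cL$ is invariant for potential
  isomorphisms. Take two injective renamings with disjoint ranges. The
  $FO^2$-sentences equating the two copies of $R$, for $R\in\tau$, entail
  that the two copies of $\phi$ agree. By Compactness, those with $R$ in
  some finite $\sigma$ already do. So the truth of $\phi$ depends only on
  the symbols in $\sigma$.

  Write $\leq$ for the spare symbol $F_1$. Let $\theta$ be the conjunction
  of ``$\leq$ is a preorder'', both axioms (Fun) for $i=0$, both axioms
  (Move) for $i=0$ with $x\leq z$ in place of $E_0(x,z)$, and
  \[ \forall x\forall y\,\big(x\leq y\lor y\leq x\ \to\
     (\alpha^\rho(f_0x,f_0y)\leftrightarrow\alpha^\rho(g_0x,g_0y))\big) \]
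  for each $\sigma$-atom $\alpha$. This is an $FO^3$-sentence: as in
  \cite{BCV09}, we can write $\alpha^\rho(f_0x,f_0y)$ as
  $\exists z(F_0xz\land\exists x(F_0yx\land\alpha^\rho(z,x)))$, and
  likewise for $g_0$.

  In a countable model $K$ of $\theta$, choose $t_0\leq t_1\leq\cdots$ so
  that the $f_0(t_i)$ exhaust $K_A$ and the $g_0(t_i)$ exhaust $K_B$. Then
  $f_0(t_i)\mapsto g_0(t_i)$ is an isomorphism between the
  $\sigma$-reducts of the sides. So $\theta\land\phi_A\land\neg\phi_B$ has
  no countable model, and hence no model.

  Now let $I$ be a potential isomorphism between $M$ and $N$. Repeat the
  construction in Lemma~\ref{lem:plays}(2), taking for $W$ the set of
  triples $(p,a,b)$ with $(a,b)\in p\in I$. Let $f_0$ and $g_0$ return $a$
  and $b$, and let $\leq$ compare the components $p$ by inclusion. This
  gives a model of $\theta$ with sides $M$ and $N$, so $M\models\phi$
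  implies $N\models\phi$. The converse holds by symmetry.
\end{proof}

\subsection{Two variables}

Van Benthem, ten Cate and V\"a\"an\"anen ask whether an extension of
$FO^2$ can have Compactness and the L\"owenheim-Skolem property without
being contained in $FO$ \cite[Section~4.2]{BCV09}. We do not settle this.
Our proof uses the assumption on $FO^3$ only to express $\Sigma$, so any
such logic would have to be unable to express some instance of (Fun),
(Move) or (Win).

\end{document}
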